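\documentclass[12pt]{article}
\usepackage{amsmath}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\begin{document}
\title{Quasi-exactly solvable quartic: an elementary description
of the real spectral locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Eremenko and Gabrielov on the
real quasi-exactly solvable spectral locus of the PT-symmetric quartic.
An inequality for one coefficient of a Laurent polynomial replaces the
Nevanlinna parametrization.
\end{abstract}

The quartic oscillator of Bender and Boettcher \cite{BB} is the
boundary value problem
\begin{equation}\label{phys}
w''+(\zeta^4+2b\zeta^2+2iJ\zeta+\lambda)w=0,
\quad w(te^{-\pi i/2\pm\pi i/3})\to 0,\quad t\to+\infty,
\end{equation}
in which $J=n+1$ and $n\geq0$ is an integer.
Writing $w(\zeta)=y(z)$ with $z=i\zeta$ turns the equation
into\footnote{Equation (2) of \cite{EG} is printed with the opposite
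sign of $\lambda$. The asymptotics and the ordering of eigenvalues
stated there refer to the sign in (\ref{phys}), which is also the sign
used in \cite{EGp} and here.}
\begin{equation}\label{oper}
y''=(z^4-2bz^2+2Jz+\lambda)y.
\end{equation}
A solution $y=p(z)\exp(z^3/3-bz)$ with a polynomial $p\neq0$ satisfies
the boundary conditions and is called an {\em elementary eigenfunction}.
The pairs $(b,\lambda)\in\R^2$ that admit one form the
{\em real quasi-exactly solvable spectral locus} $Z_J^{QES}(\R)$.
Eremenko and Gabrielov \cite{EG} described this set as follows.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $n\geq0$. The set $Z_{n+1}^{QES}(\R)$ is a
disjoint union of $[n/2]+1$ curves $\Gamma_{n,m}$, $0\leq m\leq[n/2]$,
each the image of an analytic embedding $\R\to\R^2$.

At every point of $\Gamma_{n,m}$ the eigenfunction $y$ has $n$ zeros,
of which exactly $n-2m$ are real.

If $m<n/2$, then $b\to+\infty$ along both ends of $\Gamma_{n,m}$.
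If $n$ is even, then $b\to+\infty$ along one end of $\Gamma_{n,n/2}$
and $b\to-\infty$ along the other.

For sufficiently large $b$, the conditions $(b,\lambda)\in\Gamma_{n,m}$
and $(b,\mu)\in\Gamma_{n,m+1}$ imply $\mu>\lambda$.}
\vspace{.1in}

The proof in \cite{EG} starts from known results on the smoothness of
the locus and on its local parametrization by an asymptotic value.
It covers the locus by charts indexed by trees, using Nevanlinna's
theory, and follows the degeneration of cell decompositions at the
boundary of each chart. The ends of the curves are treated with the
singular perturbation and level crossing results of \cite{EGp}.

The proof below uses none of these results. Lemma~1 says that the
gradient of the defining polynomial points towards increasing $b$
wherever two real eigenvalues meet. This excludes both singular points
and ovals. Lemma~2 counts the real zeros at the ends of the curves by
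perturbing a triangular matrix, and that count leaves only one way to
join the ends.

Several ingredients come from earlier work. The reduction to a finite
matrix is due to \cite{BB}. The equation $\psi''=U\psi$ behind Lemma~1
is a normal form of the bispectral dual equation, which Mukhin and
Tarasov \cite[\S5]{MT} considered in their work on the conjectures of
\cite{EGp}. The operator $D$ in that lemma is Appell's classical
operator for the squares of solutions, and $G$ is its classical first
integral. The rescaling in Lemma~2 is that of \cite[\S7]{EGp},
applied here only to polynomials. Multiple eigenvalues for complex $b$
are studied in \cite{ST,BCG}. We have not found Lemma~1 in the
literature.

Put $\lambda=b^2+2a$. For $y=p\exp(z^3/3-bz)$, equation (\ref{oper})
reads
\begin{equation}\label{L}
Lp=ap,\qquad Lp:=\tfrac12p''+(z^2-b)p'-nzp.
\end{equation}
Comparison of leading terms shows that a polynomial solution $p\neq0$
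has degree exactly $n$. We regard $L$ as an operator on the polynomials
of degree at most $n$, a space which it preserves. Write
$$p=\sum_{j=0}^n c_j\frac{z^{n-j}}{(n-j)!},\qquad c_0=1,$$
and let $c_j=0$ for $j<0$ and $j>n$. The coefficient of
$z^{n-j}/(n-j)!$ in $Lp-ap$ is
\begin{equation}\label{rec}
R_j=(j+1)(j-n)c_{j+1}-ac_j-bc_{j-1}+\tfrac12c_{j-2},
\qquad 0\leq j\leq n.
\end{equation}
The equations $R_0=\dots=R_{n-1}=0$ define $c_1,\dots,c_n$ successively
as real polynomials in $b$ and $a$. With this choice of $c_j$, set
$Q(b,a)=-R_n$. In the coordinates $(b,a)$ the locus becomes
$$Z=\{(b,a)\in\R^2:Q(b,a)=0\}.$$

On $Z$, the polynomial $p$ is real, has degree $n$, and depends
continuously on the point. Its zeros are simple, by the uniqueness
theorem for the differential equation (\ref{L}). Hence
{\em the number of real zeros is constant on each component of $Z$}.
\vspace{.1in}

{\em Proof of Theorem 1.} The first step is to show that every
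component of $Z$ is an embedded line. Subscripts $a$ and $b$ denote
partial derivatives.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em If $Q=Q_a=0$ at a point of $\R^2$, then $Q_b>0$
at this point.}
\vspace{.1in}

{\em Proof.} For arbitrary real $b,a$ and for $t>0$, put
$$\psi=\sum_{j=0}^n c_jt^{j-n/2},\qquad
U=\frac{n(n+2)}{4t^2}+\frac at+b-\frac t2,\qquad E=\psi''-U\psi.$$
The term $t^{-2-n/2}$ in $E$ cancels, and for $0\leq j\leq n$ the
coefficient of $t^{j-1-n/2}$ is the expression $R_j$ in (\ref{rec}).
Thus
\begin{equation}\label{E}
\psi=t^{-n/2}(1+\cdots),\qquad E=t^{n/2-1}(-Q+\cdots),
\end{equation}
where the omitted terms are polynomials in $t,b,a$ divisible by $t$.

Let a dot denote $\partial/\partial a$ or $\partial/\partial b$.
Differentiating $\psi''=U\psi+E$, we get
$$(\psi\dot\psi'-\psi'\dot\psi)'=\dot U\psi^2+\psi\dot E-\dot\psi E.$$
The left side is the derivative of a Laurent polynomial in $t$, so it
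has no term in $t^{-1}$. By (\ref{E}),
$\psi\dot E-\dot\psi E=-\dot Q/t+O(1)$ as $t\to0$.
Therefore $\dot Q$ is the coefficient of $t^{-1}$ in $\dot U\psi^2$.
Since $U_a=1/t$ and $U_b=1$, the coefficients of $t^0$ and $t^{-1}$
in $\psi^2$ are $Q_a$ and $Q_b$, respectively.

Now fix a point where $Q=Q_a=0$. Then $\psi^2$ has no constant term,
so $n\geq1$ and
$$\psi^2=r+q,\qquad r=t^{-n}+\dots+Q_b\,t^{-1},$$
where $r$ collects the negative powers of $t$, and $q$ is a polynomial
with $q(0)=0$. Define $Df=2Uf'+U'f-\frac12f'''$. We claim that
\begin{equation}\label{Dr}
Dr=\frac{Q_b}{2t}.
\end{equation}
As $t\to0$, we have $E=O(t^{n/2})$ because $Q=0$, and so
$$D(\psi^2)=-\psi E'-3\psi'E=O(1/t).$$
Also $Dq=O(1/t)$: the terms in $t^{-2}$ cancel in $D(t)=2U+tU'$, and
$D(t^j)=O(t^{j-3})$ for $j\geq2$. Hence $Dr=O(1/t)$ as $t\to0$.
As $t\to\infty$, we have $U=-t/2+O(1)$ and $r=Q_b/t+O(t^{-2})$, which
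gives $Dr=Q_b/(2t)+O(t^{-2})$. Since $Dr$ is a Laurent polynomial,
these two estimates prove (\ref{Dr}).

Consider the function
$$G=Ur^2+\tfrac14(r')^2-\tfrac12rr''.$$
It satisfies
$$G'=r\,Dr=\frac{Q_b\,r}{2t},\qquad\mbox{and}\qquad
G\sim-\tfrac12tr^2\to0\quad\mbox{as }t\to+\infty.$$
The second relation shows that $G$ is not constant, so $Q_b\neq0$.
Suppose that $Q_b<0$. Then $r$ is positive for small $t>0$ and negative
for large $t$, so it has a largest positive zero $t_0$.
On $(t_0,+\infty)$ we have $G'>0$, whence $G(t_0)<G(+\infty)=0$.
But $G(t_0)=\frac14r'(t_0)^2\geq0$. So $Q_b>0$, and the lemma is proved.
\vspace{.1in}

By Lemma 1, the gradient $\nabla Q=(Q_b,Q_a)$ does not vanish on $Z$,
so $Z$ is a non-singular analytic curve. A compact component of $Z$
would be a smooth Jordan curve, on which the normal field $\nabla Q$
points everywhere outward or everywhere inward. At points of this
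curve where $b$ is largest and smallest, the outward normals are
$(1,0)$ and $(-1,0)$. At these two points $Q_a=0$ and $Q_b$ has opposite
signs, contrary to Lemma~1. Thus no component is compact. As $Z$ is
closed, arc length parametrizes each component by a proper analytic
embedding $\R\to\R^2$.

It remains to find the ends of the components.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em For large positive $b$, the eigenvalues of $L$ are
real continuous functions
\begin{equation}\label{ak}
a_k(b)=(2k-n+o(1))\sqrt b,\qquad 0\leq k\leq n,
\end{equation}
and the eigenpolynomial of $a_k(b)$ has exactly $2[k/2]$ non-real zeros.
For large negative $b$, the operator $L$ has no real eigenvalue if $n$
is odd, and at most one if $n$ is even.}
\vspace{.1in}

{\em Proof.} Choose $s\in\C$ with $s^4=b$, and put $P(u)=p(s^2+u/s)$.
Then (\ref{L}) becomes
\begin{equation}\label{resc}
\tfrac12P''+2uP'-nP+s^{-3}(u^2P'-nuP)=s^{-2}aP.
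\end{equation}
As $s\to\infty$, the operator on the left, acting on polynomials of
degree at most $n$, tends to a triangular one. The limit has the simple
eigenvalues $2k-n$, $0\leq k\leq n$, with eigenvectors
$H_k(i\sqrt2\,u)$, where $H_k$ is the Hermite polynomial:
$H_k''-2xH_k'+2kH_k=0$. So for each $k$ and large $|s|$ there is exactly
one eigenvalue with
$$s^{-2}a=2k-n+o(1).$$
It depends continuously on $s$, and its eigenpolynomial $P$, suitably
normalized, tends to $H_k(i\sqrt2\,u)$.

If $b<0$, then $s^2$ is purely imaginary, so for large $|b|$ this
eigenvalue $a$ can be real only when $2k=n$. This gives the last
assertion.

If $b>0$, the choice $s=b^{1/4}$ gives (\ref{ak}). The $a_k$ are real,
because $L$ is real and their real parts are distinct. Let $p$ be the
eigenpolynomial of $a_k$, and let $X_k$ be the zero set of
$H_k(\sqrt2\,x)$. This set consists of $k$ simple real zeros and is
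symmetric about $0$. By Hurwitz's theorem, $p$ has $k$ zeros
\begin{equation}\label{right}
\sqrt b+b^{-1/4}(ix+o(1)),\qquad x\in X_k.
\end{equation}
Apply the same argument to the same $p$ with $s=ib^{1/4}$.
Now $s^{-2}a_k\to2(n-k)-n$, so $p$ has $n-k$ zeros
\begin{equation}\label{left}
-\sqrt b+b^{-1/4}(x+o(1)),\qquad x\in X_{n-k}.
\end{equation}
These are all $n$ zeros of $p$, and complex conjugation permutes them.
For large $b$ it must fix each zero in (\ref{left}), and act by
$x\mapsto-x$ on those in (\ref{right}). The non-real zeros therefore
correspond to the $2[k/2]$ non-zero elements of $X_k$, as required.
\vspace{.1in}

We can now finish the proof of Theorem 1. The eigenvalues of $L$ are
bounded when $b$ is bounded. So along each end of a component of $Z$,
either $b\to+\infty$ or $b\to-\infty$; we call it a {\em right} or a
{\em left} end accordingly. By Lemma~2 there are exactly $n+1$ right
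ends, the graphs of $a_0,\dots,a_n$. Every left end passes over all
large negative $b$, so there is no left end for odd $n$ and at most one
for even $n$.

Each component has two ends, and the number of non-real zeros is the
same on both. Hence the graphs of $a_k$ and $a_l$ can belong to one
component only if $[k/2]=[l/2]$. When $n$ is even, the graph of $a_n$
has no partner among the right ends, so its component contains the left
end. We call this component $\Gamma_{n,n/2}$. For either parity of $n$,
the ends not yet used are the graphs of $a_{2m}$ and $a_{2m+1}$ with
$0\leq m<n/2$, and each such pair must be the two ends of one component.
We call it $\Gamma_{n,m}$. All ends are now used, so there are no other
components. On $\Gamma_{n,m}$ the eigenfunction has $2m$ non-real
zeros and $n-2m$ real ones. This proves the first three statements.

For large $b$, the points of $\Gamma_{n,m}$ over $b$ are given by
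$\lambda=b^2+2a_k(b)$ with $[k/2]=m$. By (\ref{ak}) these values
increase with $k$, which is the last statement. Theorem~1 is proved.
\vspace{.1in}

{\em Remark.} The last statement in fact holds for every real $b$.
Let $y$ and $\tilde y$ be the eigenfunctions at
$(b,\lambda)\in\Gamma_{n,m}$ and $(b,\mu)\in\Gamma_{n,m+1}$, and let
$x_1<\dots<x_N$, $N=n-2m$, be the real zeros of $y$. The Wronskian
$y'\tilde y-y\tilde y'$ tends to $0$ at $x_0=-\infty$ and has derivative
$(\lambda-\mu)y\tilde y$. If $\mu<\lambda$, Sturm's comparison argument
gives a zero of $\tilde y$ in each of the $N$ intervals $(x_{j-1},x_j)$,
whereas $\tilde y$ has only $N-2$ real zeros. Since the two curves are
disjoint, $\mu>\lambda$.

\end{document}
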